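\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{obs}{Observation}
\newcommand{\Prob}[1]{\mathbf{P}\left(#1\right)}
\newcommand{\Expec}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\proof}{\noindent\textit{Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pp}{\texttt{Push\&Pull}}
\newcommand{\avg}{\mathrm{ast}}
\newcommand{\gst}{\mathrm{gst}}

\title{The Slowest and the Fastest Graphs for Push\&Pull Rumor Spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \pp\ protocol, every node of a network repeatedly calls a random neighbor, and the two share a rumor if either of them knows it. Calls are made in synchronous rounds, or asynchronously at the rings of independent Poisson clocks. Acan, Collevecchio, Mehrabian and Wormald determined the orders of magnitude of the extremal spread times over connected $n$-node graphs, and posed the problem of finding the best possible constants.

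We determine all of these constants. The path is asymptotically the slowest graph: the expected spread time is at most $n+o(n)$ in the asynchronous model and at most $\frac43n+o(n)$ in the synchronous one, where the previous bounds were $4n$ and $4.6n$. For the expected time to inform one given node, the path is exactly extremal for every $n\ge3$. In both models, time $(\frac14+o(1))n\log n$ suffices to inform all nodes with probability $1-1/n$, which is tight for the double star. At the other extreme, the least possible asynchronous spread time is $(\frac12+o(1))\log n$ in expectation, and $(1+o(1))\log n$ for success probability $1-1/n$.
\end{abstract}

\section{Introduction}

\subsection{Context and Objective}

\textit{Rumor spreading} is a basic way of broadcasting in a network whose nodes know only their neighbors. In its \pp\ version, a source initially holds a rumor, and each node repeatedly calls a neighbor chosen uniformly at random. An informed caller pushes the rumor, and an uninformed caller pulls it if the neighbor has it. The protocol was introduced for the maintenance of replicated databases~\cite{Demers}, and was analyzed on the complete graph in~\cite{KSSV}. In the \textit{synchronous} model all nodes call once per round. In the \textit{asynchronous} model of~\cite{BGPS}, each node calls at the rings of its own Poisson clock.

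Much is known about the spread time on particular topologies, and about its relation to conductance~\cite{G11} and vertex expansion~\cite{G14}. The two models have also been compared on general graphs~\cite{ACMW,GNW,AMP}. A more basic question is how slow, and how fast, the protocol can be on $n$ nodes. For the push-only protocol, Feige, Peleg, Raghavan and Upfal~\cite{FPRU} proved that $O(n\log n)$ rounds always suffice, and Els\"asser and Sauerwald~\cite{ES} found the leading constant.

For \pp, the question was studied by Acan, Collevecchio, Mehrabian and Wormald~\cite{ACMW}. They bounded the expected spread time, and the time needed to succeed with probability $1-1/n$, on all connected graphs. They showed that their bounds are tight up to constant factors, and asked for the best possible constants~\cite[Open problem~3]{ACMW}. To our knowledge their bounds have not been improved. The objective of this paper is to solve that problem.

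\subsection{Framework}

Graphs are simple and connected and have $n\ge3$ nodes. Logarithms are natural. Let $T(s)$ be the first time at which all nodes are informed when the source is $s$. As in~\cite{ACMW}, the \textit{average spread time} and the \textit{guaranteed spread time} of $G$ are
\[
\avg(G)=\max_s\Expec{T(s)},\qquad
\gst(G)=\min\{t:\ \Prob{T(s)>t}\le 1/n\ \text{ for all }s\}.
\]
The subscripts $\mathsf a$ and $\mathsf s$ indicate the asynchronous and the synchronous model. Theorems~1 and~2 of~\cite{ACMW} state that, for large $n$,
\begin{gather}
\tfrac15\log n<\avg_{\mathsf a}(G)<4n,\qquad \tfrac15\log n\le\gst_{\mathsf a}(G)\le4e\,n\log n,\label{old1}\\
\avg_{\mathsf s}(G)<4.6\,n,\qquad \gst_{\mathsf s}(G)<4.6\,e\,n\log n,\label{old2}
\end{gather}
and that, in both models,
\begin{equation}\label{old3}
(1-1/n)\,\avg(G)\le\gst(G)\le e\,\avg(G)\log n.
\end{equation}
We will use two examples computed in~\cite[Sections~2.3 and~2.4]{ACMW}.
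\begin{itemize}
\item The \textit{path} has $\avg_{\mathsf a}=n-\frac53$ and $\avg_{\mathsf s}=\frac43n-2$, with the source at one end. It has $\gst\sim\avg$ in both models.
\item The \textit{double star} consists of two adjacent centers, among which the other $n-2$ nodes are divided as leaves as evenly as possible. It has $\avg\sim n/4$ and $\gst\sim\frac14n\log n$ in both models. (The calculation in~\cite{ACMW} is written for even $n$ and is the same for odd $n$.)
\end{itemize}

\paragraph{Remark.}
There are two obstacles to a sharp upper bound. Consider the asynchronous model. An edge whose ends have degrees $a$ and $b$ is crossed in expected time at most $(a+b)/4$. The degrees along a shortest path add up to at most $3n$~\cite{FPRU}, so this argument gives $3n/2$ for a single target, instead of $n$. The loss is due to nodes that are adjacent to three nodes of the path, and we have to show that these nodes also provide useful detours. The second obstacle is that there are $n$ targets. A single edge may cause an exponential delay with mean of order $n$, so a union bound over the targets loses a factor $\log n$. Such delays must be counted once for all targets together.

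\subsection{Our results}

We determine the best possible constants in (\ref{old1})--(\ref{old3}). The following table gives the extremal values over all connected $n$-node graphs, up to a factor $1+o(1)$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
Quantity & Bound in \cite{ACMW} & Extremal value & Attained by\\ \hline
largest $\avg_{\mathsf a}$ & $4n$ & $n$ & path\\
largest $\avg_{\mathsf s}$ & $4.6\,n$ & $\frac43n$ & path\\
largest $\gst_{\mathsf a}$ & $4e\,n\log n$ & $\frac14n\log n$ & double star\\
largest $\gst_{\mathsf s}$ & $4.6\,e\,n\log n$ & $\frac14n\log n$ & double star\\
largest $\gst/\avg$, both models & $e\log n$ & $\log n$ & double star\\
smallest $\avg_{\mathsf a}$ & $\frac15\log n$ & $\frac12\log n$ & cliques with hubs\\
smallest $\gst_{\mathsf a}$ & $\frac15\log n$ & $\log n$ & cliques with hubs
\end{tabular}
\end{center}

\noindent
The remaining inequality, the left one in (\ref{old3}), is already asymptotically tight for the path.

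For a single target we obtain an exact result. For every $n\ge3$, the expected time for the rumor to go from one node to another is largest when the two nodes are the ends of an $n$-node path. This holds in both models.

The last two rows of the table require a new example. The complete graph has $\avg_{\mathsf a}\sim\log n$ and $\gst_{\mathsf a}\sim\frac32\log n$, and the star has $\avg_{\mathsf a}\sim\log n$ and $\gst_{\mathsf a}\sim2\log n$~\cite{Janson,ACMW}. Both are beaten by a union of small cliques joined to a few common hubs.

\paragraph{Structure of the paper.}
Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:one} treats a single target, and Section~\ref{sec:all} proves the upper bounds for informing all nodes. Section~\ref{sec:fast} deals with the fastest graphs, and Section~\ref{sec:conc} concludes. A standard tail estimate is proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

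We write $d(v)$ for the degree of $v$, $N(v)$ for its set of neighbors, and $N(A)=\bigcup_{v\in A}N(v)$. In asymptotic statements $n$ is sufficiently large, and the implied constants are absolute.

In the asynchronous model the clocks have rate $1$. In the synchronous model, a node informed in a round can pass the rumor on only in later rounds. In that model, the informed set at a real time $t$ is the one after round $\lfloor t\rfloor$, and stopping times are integers. We treat the two models together. In the synchronous model, ``at rate $r$'' means ``with probability $r$ in the next round''. We set
\[
\kappa=1\ \text{ (asynchronous)},\qquad \kappa=\tfrac43\ \text{ (synchronous)}.
\]
An edge $uv$ with $d(u)=a$ and $d(v)=b$ carries a call, in one direction or the other, at rate
\[
p(uv)=\frac1a+\frac1b\ \text{ (asynchronous)},\qquad
p(uv)=1-\Big(1-\frac1a\Big)\Big(1-\frac1b\Big)\ \text{ (synchronous)}.
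\]
In both cases
\begin{equation}\label{edge}
\frac1{p(uv)}\le\min\{a,b\}\qquad\text{and}\qquad \frac1{p(uv)}\le\frac{a+b}4+\frac12 .
\end{equation}

Let $T(u,W)$ be the time needed to inform all nodes of a set $W$ from the source $u$, and let $h(u,v)=\Expec{T(u,\{v\})}$. If two executions use the same calls, then inclusion between their informed sets is preserved. With the strong Markov property, this gives the \textit{restart property}: if $u$ is informed at a stopping time, then, given the past, the further time needed to inform $W$ is stochastically dominated by $T(u,W)$. In particular, $h$ satisfies the triangle inequality.

For every edge we have $h(u,v)\le1/p(uv)$. Also $\avg(G)\le n^2$, since a new node is informed at rate at least $1/n$ until the end.

\section{Warm up: informing a single node}\label{sec:one}

We first bound the time needed to cross one edge. The next lemma shows that each common neighbor of sufficiently small degree saves a fixed amount of time.

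\begin{lemma}[Crossing an edge]\label{lem:edge}
Let $uv$ be an edge, and let $m\le M$ be the degrees of its ends. Let $Z$ be a set of $c$ common neighbors of $u$ and $v$, each of degree at most $M$. If $c=0$ or $c\le m-2$, then
\[
h(u,v)\le\frac\kappa4\,(M+m-c).
\]
\end{lemma}

\proof
Put $a=d(u)$, $b=d(v)$ and $p=p(uv)$, and start the protocol from $u$. Before $v$ is informed, say that the process is in state $1$ if some node of $Z$ is informed, and in state $0$ otherwise. Define
\[
p_1=p+\frac1b+\frac1M,\qquad p_0=p+c\Big(\frac1a+\frac1M\Big)
\]
in the asynchronous model, and
\[
p_1=1-(1-p)\Big(1-\frac1b\Big)\Big(1-\frac1M\Big),\qquad
p_0=1-(1-p)\Big(1-\frac1a\Big)^c\Big(1-\frac1M\Big)^c
\]
in the synchronous one. In state $1$, node $v$ is informed at rate at least $p_1$. In state $0$, node $v$ is informed at rate at least $p$, and some node of $Z\cup\{v\}$ is informed at rate at least $p_0$. For the synchronous model, these claims use the independence of the calls of distinct nodes, together with $1-2/b\le(1-1/b)^2$ and $1-(c+1)/a\le(1-1/a)^{c+1}$.

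Consider the potential that equals $0$ once $v$ is informed, $1/p_1$ in state $1$, and
\[
f(c)=\frac1{p_1}+\Big(1-\frac p{p_1}\Big)\frac1{p_0}
\]
in state $0$. In state $1$ it decreases at expected rate at least $1$. In state $0$ it decreases at expected rate at least $p/p_1+p_0\,(f(c)-1/p_1)=1$. Hence
\begin{equation}\label{f}
h(u,v)\le f(c).
\end{equation}
So far we have not used the assumption on $c$.

As a function of a real variable $c\ge0$, the quantity $p_0$ is positive, nondecreasing and concave. So $f$ is nonincreasing and convex, with $f(0)=1/p$. The claimed bound is linear in $c$. It is therefore enough to check it at $c=0$ and, when $m\ge3$, at $c=m-2$.

Let $c=0$. In the asynchronous model, $1/p=Mm/(M+m)\le(M+m)/4$. In the synchronous model, $1/p=Mm/(M+m-1)\le(M+m)/3$, because
\[
(M+m)(M+m-1)-3Mm=(M-m)^2+(M-1)(m-1)-1\ge0 .
\]
Here we used $M\ge2$, which holds since $n\ge3$.

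From now on $m\ge3$ and $c=m-2$. We must prove that $f(c)\le\kappa(M+2)/4$.

\smallskip\noindent\underline{Asynchronous case.}
We have $\frac1m+\frac3M\le p_1\le2p$ and $p_0\ge2(m-1)/M$. Thus
\[
f(c)\le\frac{Mm}{M+3m}+\frac M{4(m-1)}
=\frac{M+2}4-\frac{M(M-m)}{4(M+3m)}+\frac{M-2m+2}{4(m-1)} .
\]
It remains to show that $(M-2m+2)(M+3m)\le(m-1)M(M-m)$. If $M\le2m-2$, the left side is not positive. If $M>2m-2$ and $m\ge4$, then $M-2m+2\le M-m$ and $M+3m\le3M\le(m-1)M$. If $m=3$, the inequality reads $M^2-11M+36\ge0$, which always holds.

\smallskip\noindent\underline{Synchronous case.}
If $M\ge2m-2$, then $f(c)\le1/p\le(M+2)/3$, since
\[
(M+2)(M+m-1)-3Mm=(M-1)(M+2-2m)\ge0 .
\]
So assume that $2m-2\ge M+1$. Put $x=1-1/M$ and $q=1-p\le x^2$. Then $p_1\ge1-x^4$ and $p_0\ge1-x^{2m-2}\ge1-x^{M+1}$. Since $(1-1/b)(1-1/M)\ge q$, we also have $p_1\le1-q^2=p(1+q)$. Hence $1-p/p_1\le q/(1+q)\le x^2/(1+x^2)$, and
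\[
f(c)\le F(M):=\frac1{1-x^4}+\frac{x^2}{(1+x^2)(1-x^{M+1})}.
\]
For $M=3,4,5,6,7$, the value $F(M)$ is less than $1.63,\ 1.94,\ 2.23,\ 2.51,\ 2.78$, respectively. Each of these is less than $(M+2)/3$. For $M\ge8$, the first term of $F$ is $M/(1+x+x^2+x^3)\le M/(4-6/M)\le(M+2)/4$. The second term is at most $\frac12(1-1/e)^{-1}<0.8$. So $F(M)\le M/4+1.3\le(M+2)/3$.
\qed

To apply Lemma~\ref{lem:edge} along a path, we need the detours to have small degree. We arrange this by choosing the shortest path whose degrees are as \emph{large} as possible.

\begin{definition}[Dominant path]
A path $v_0,\dots,v_\ell$ is \emph{dominant} if it is a shortest path between its ends and, among all such paths, it maximizes $\sum_i d(v_i)$. For $0<i<\ell$, let $Z_i$ be the set of nodes outside the path that are adjacent to all of $v_{i-1},v_i,v_{i+1}$. Let $Z_0=Z_\ell=\emptyset$, and put $w_i=|N(v_i)\setminus Z_i|$.
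\end{definition}

\begin{lemma}[Dominant paths]\label{lem:path}
Let $v_0,\dots,v_\ell$ be a dominant path, with $\ell\ge1$.
\begin{enumerate}
\item[(a)] Every node belongs to at most two of the sets $N(v_i)\setminus Z_i$. Each of $v_0$ and $v_\ell$ belongs to only one.
\item[(b)] Let $e_i=1$ if $i\in\{0,\ell-1\}$ and $Z_i\cup Z_{i+1}\ne\emptyset$, and let $e_i=0$ otherwise. Then, for $0\le i<\ell$,
\[
h(v_i,v_{i+1})\le\frac\kappa4\,(w_i+w_{i+1}+e_i).
\]
\end{enumerate}
\end{lemma}

\proof
A shortest path has no chords, which proves (a) for the nodes of the path. If another node is adjacent to $v_i$ and $v_j$, then $|i-j|\le2$. So it has at most three neighbors on the path. If it has three, they are consecutive, and the node belongs to the set $Z_i$ of the middle one. This proves (a), and it also shows that the sets $Z_i$ are disjoint.

A node $z\in Z_i$ can replace $v_i$ in the path, so $d(z)\le d(v_i)$. Thus $Z_i\cup Z_{i+1}$ consists of common neighbors of $v_i$ and $v_{i+1}$ whose degrees are at most $\max\{d(v_i),d(v_{i+1})\}$. An inner node of the path has two neighbors on the path, and an end has one. So, after discarding $e_i$ nodes from $Z_i\cup Z_{i+1}$, we obtain a set that is empty or has size at most $\min\{d(v_i),d(v_{i+1})\}-2$. Lemma~\ref{lem:edge} gives (b).
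\qed

We can now solve the extremal problem for a single target.

\begin{theorem}\label{thm:one}
For any two nodes $s,t$ of a connected graph with $n\ge3$ nodes,
\[
h_{\mathsf a}(s,t)\le n-\tfrac53,\qquad h_{\mathsf s}(s,t)\le\tfrac43n-2 .
\]
Both bounds are attained by the ends of the $n$-node path.
\end{theorem}

\proof
Take a dominant path from $s$ to $t\neq s$. If $\ell=1$, Lemma~\ref{lem:edge} gives $h(s,t)\le\kappa(n-1)/2$, which is enough. So let $\ell\ge2$. Lemma~\ref{lem:path}(a) gives $\sum_iw_i\le2(n-1)$. Moreover $w_0=d(s)\ge1+e_0$ and $w_\ell=d(t)\ge1+e_{\ell-1}$. By the triangle inequality and Lemma~\ref{lem:path}(b),
\begin{equation}\label{sum}
h(s,t)\le\frac\kappa4\Big(2\sum_{i=0}^\ell w_i-(w_0-e_0)-(w_\ell-e_{\ell-1})\Big)\le\kappa\Big(n-\frac32\Big).
\end{equation}
This is the synchronous bound.

In the asynchronous model we save a further $1/12$ at each end. We describe the saving at $s$; the argument at $t$ is the same. If $w_0-e_0\ge2$, we save $1/4$ in the last inequality of (\ref{sum}). Otherwise, put $a=d(s)$ and $b=d(v_1)$. Then either $a=1$ and $b\ge2$, or $a=2$, $|Z_1|=1$ and $b\ge3$. In both cases we charged $(a+b)/4$ for the first edge, and
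\[
\frac{a+b}4-\frac1{p(sv_1)}=\frac{(a-b)^2}{4(a+b)} .
\]
This is at least $1/12$ unless $(a,b)=(2,3)$. In that case, (\ref{f}) with $c=1$ bounds the crossing time, in either direction, by $14/15<5/4-1/12$.
\qed

\section{Informing all nodes}\label{sec:all}

In this section we show that informing all nodes takes at most $\kappa n+o(n)$ time in expectation. We separate the nodes of very large degree from the others. The delays between nodes of large degree are bounded by one random variable, which serves for all targets. The remaining delays are small enough to allow a union bound.

The first step is to group the nodes of large degree around a few centers whose neighborhoods are almost disjoint.

\begin{lemma}[Clusters]\label{lem:clusters}
There is a number $\Delta\in[n^{0.9},n^{0.95}]$ with the following property. Call a node \emph{heavy} if its degree is at least $\Delta$. The heavy nodes can be partitioned into \emph{clusters}, each containing a designated \emph{center}, so that the set $H$ of centers satisfies the following.
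\begin{enumerate}
\item[(a)] $|H|\le2n^{0.1}$ and $\Delta|H|\le40n/\log n$.
\item[(b)] Two distinct centers have fewer than $n^{2/3}$ common neighbors, and
\[
S:=\sum_{z\in H}d(z)\le|N(H)|+2n^{13/15}\le2n .
\]
\item[(c)] Every other node of a cluster has degree at most that of its center, and has at least $n^{2/3}$ common neighbors with it.
\end{enumerate}
\end{lemma}

\proof
Examine the nodes of degree at least $n^{0.9}$ in nonincreasing order of degree. If the current node has at least $n^{2/3}$ common neighbors with a previously selected node, attach it to one such node. Otherwise select it. For every set $A$ of selected nodes,
\[
n\ge|N(A)|\ge\sum_{z\in A}d(z)-\binom{|A|}2n^{2/3}.
\]
This is impossible for $|A|=\lceil2n^{0.1}\rceil$, so fewer than $2n^{0.1}$ nodes are selected. The subtracted term is therefore at most $2n^{13/15}$, and the degrees of the selected nodes add up to at most $2n$.

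Let $k(x)$ be the number of selected nodes of degree at least $x$. Then $\int_0^\infty k(x)\,dx\le2n$. The integral of $1/x$ over $[n^{0.9},n^{0.95}]$ is $\frac1{20}\log n$. So some $\Delta$ in this interval satisfies $\Delta k(\Delta)\le40n/\log n$.

Let $H$ be the set of selected nodes of degree at least $\Delta$. A heavy node that is not selected is attached to a node of at least the same degree, and hence to a node of $H$. This defines the clusters, and (a)--(c) follow.
\qed

Fix such a partition, and fix the source $s$. Form an auxiliary graph whose nodes are the clusters, two clusters being adjacent if $G$ has an edge between them. Choose a spanning tree in each of its components. For each tree edge, choose one edge of $G$ that joins the two clusters, and call it a \textit{link}. The union of the clusters in one component is an \textit{island}. Note that adjacent heavy nodes lie in the same island.

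A set of nodes is \textit{split} at a given time if it contains both an informed and an uninformed node. Let $X$ be the total time during which some link is split, and let $Y$ be the total time during which some cluster is split. If an island is split, then one of its links or one of its clusters is split. So the total time during which some island is split is at most $X+Y$.

The next lemma bounds these two quantities. Part (b) uses the fact that many parallel paths of length two give a square-root speed-up, as in the string of diamonds of~\cite{ACMW,AMP}.

\begin{lemma}[Delays inside the islands]\label{lem:islands}
Let $\beta=(n+n^{2/3}+2)/4$.
\begin{enumerate}
\item[(a)] $\Expec X\le S$, and $\Expec{e^{(1-\varepsilon)X/\beta}}\le e^{8/\varepsilon}$ for every $\varepsilon\in(0,1)$.
\item[(b)] $Y\le n^{0.8}$ with probability at least $1-n^{-4}$.
\end{enumerate}
\end{lemma}

\proof
For a link $g$, put $\mu_g=1/p(g)$. Root each of the spanning trees, and charge each link to the child cluster. By (\ref{edge}) and Lemma~\ref{lem:clusters}(c), $\mu_g$ is at most the degree of the center of that cluster. Hence $\sum_g\mu_g\le S$. The degrees of two distinct centers add up to at most $n+n^{2/3}$, so (\ref{edge}) also gives $\mu_g\le\beta$.

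Let $0<\theta<1/\beta$, and let $X_t$ be the part of $X$ accumulated by time $t$. Define
\[
\Phi_t=e^{\theta X_t}\prod_g(1-\theta\mu_g)^{-1},
\]
where the product is over the links that still have an uninformed end at time $t$. The product never increases, and $X_t$ grows only while some link $g$ is split. At such a time, a call along $g$ occurs at rate $1/\mu_g$ and multiplies the product by at most $1-\theta\mu_g$.

In the asynchronous model, the drift of $\Phi_t$ is then at most $(\theta-\theta)\Phi_t=0$. In the synchronous model, one round multiplies $\Phi_t$ by at most $e^\theta(1-\theta)\le1$ in expectation. So $\Phi$ is a nonnegative supermartingale, and
\[
\Expec{e^{\theta X}}\le\prod_{\text{links }g}(1-\theta\mu_g)^{-1}.
\]
Using $e^{\theta X}\ge1+\theta X$ and letting $\theta\to0$ gives $\Expec X\le S$. For $\theta=(1-\varepsilon)/\beta$, each factor is at most $e^{\theta\mu_g/\varepsilon}$. So the product is at most $e^{S/(\varepsilon\beta)}\le e^{8/\varepsilon}$. This proves (a).

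For (b), let $x$ and $y$ have at least $n^{2/3}$ common neighbors, start from $x$, and put $j=\lceil n^{1/3}\rceil$. While fewer than $j$ common neighbors are informed, $x$ calls an uninformed one at rate at least $n^{2/3}/(2n)$. Once $j$ of them are informed, $y$ calls an informed one at rate at least $j/n$. Hence
\[
h(x,y)\le2jn^{1/3}+n/j\le4n^{2/3}.
\]
By the triangle inequality, $h(x,y)\le8n^{2/3}$ for any two nodes of the same cluster.

Apply the restart property at the first time a cluster contains an informed node. By Observation~\ref{obs:tail} (see the Appendix), a given node of the cluster remains uninformed for a further time $8n^{2/3}(1+5\log n)$ with probability at most $n^{-5}$. So, with probability at least $1-n^{-4}$, no cluster is split for longer than this. There are at most $2n^{0.1}$ clusters, and (b) follows.
\qed

The expectation of $X$ is paid for by the neighbors of the centers. We now show that the other nodes pay for all remaining delays.

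\begin{lemma}[Delays outside the islands]\label{lem:outside}
With probability $1-O(n^{-3})$,
\[
T(s)\le X+\kappa(n-S)+O(n/\log n).
\]
\end{lemma}

\proof
Fix a target different from $s$, and let $v_0=s,\dots,v_\ell$ be a dominant path to it. Set $\sigma_0=0$, and let $\sigma_{i+1}$ be the first time not before $\sigma_i$ at which $v_{i+1}$ is informed. The target is informed by time $\sigma_\ell$.

If $v_i$ and $v_{i+1}$ are both heavy, their island is split throughout $[\sigma_i,\sigma_{i+1})$. These intervals are disjoint. Let $J$ be the set of the remaining indices $i<\ell$. Then
\begin{equation}\label{decomp}
\sigma_\ell\le X+Y+R,\qquad\text{where }\ R=\sum_{i\in J}(\sigma_{i+1}-\sigma_i).
\end{equation}
For $i\in J$, put $h_i=h(v_i,v_{i+1})$. By (\ref{edge}), $h_i\le\Delta$.

Call a node of the path \textit{near} if it is within distance $2$ of a center, and \textit{far} otherwise. The path is shortest, so there are at most $5|H|$ near nodes. The edges in $J$ that have a near end thus contribute at most $10|H|\Delta\le400n/\log n$ to $\sum_{i\in J} h_i$.

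A far node has no neighbor in $N(H)$. By Lemma~\ref{lem:path}(a), the numbers $w_i$ of the far nodes therefore add up to at most $2(n-|N(H)|)$. By Lemma~\ref{lem:path}(b), the edges with two far ends contribute at most $\kappa(n-|N(H)|)+1$. Altogether,
\[
\sum_{i\in J}h_i\le A:=\kappa(n-|N(H)|)+1+400n/\log n\le2n .
\]

Let $\theta=n^{-0.975}$. Then $\theta\Delta\le1/2$ and $\theta^2\sum_{i\in J}h_i^2\le2n\Delta\theta^2\le2$. We condition successively at the times $\sigma_i$, and use the restart property and Observation~\ref{obs:tail}. Since $-\log(1-y)\le y+y^2$ for $0\le y\le1/2$, we obtain
\[
\Expec{e^{\theta R}}\le\prod_{i\in J}(1-\theta h_i)^{-1}\le e^{\theta A+2}.
\]
Hence $\Prob{R>A+4n^{0.975}\log n}\le e^2n^{-4}$.

The variables $X$ and $Y$ in (\ref{decomp}) do not depend on the target. We take a union bound over the targets and apply Lemma~\ref{lem:islands}(b). The claim follows because $|N(H)|\ge S-2n^{13/15}$.
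\qed

These lemmas give the sharp upper bounds.

\begin{theorem}\label{thm:all}
For every connected $n$-node graph $G$:
\begin{enumerate}
\item[(a)] $\avg_{\mathsf a}(G)\le n+O(n/\log n)$ and $\avg_{\mathsf s}(G)\le\frac43n+O(n/\log n)$;
\item[(b)] in both models, $\gst(G)\le\frac14n\log n+O(n\sqrt{\log n})$;
\item[(c)] in both models, $\gst(G)\le(1+\log n)\,\avg(G)$.
\end{enumerate}
The path shows that the leading constants in (a) are best possible, and the double star does so for (b) and (c).
\end{theorem}

\proof
Fix a source $s$, and let $\mathcal B$ be the event that the bound of Lemma~\ref{lem:outside} fails. Observation~\ref{obs:tail} and $\avg(G)\le n^2$ give $\Expec{T(s)^2}\le2n^4$. By the Cauchy--Schwarz inequality, $\Expec{T(s)\mathbf 1_{\mathcal B}}=O(\sqrt n)$. Lemma~\ref{lem:islands}(a) then yields
\[
\Expec{T(s)}\le S+\kappa(n-S)+O(n/\log n)\le\kappa n+O(n/\log n),
\]
since $\kappa\ge1$. This is (a).

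For (b), put $\varepsilon=(\log n)^{-1/2}$ and
\[
t=\frac{\beta\,(\log n+1+8/\varepsilon)}{1-\varepsilon}=\tfrac14n\log n+O(n\sqrt{\log n}).
\]
Lemma~\ref{lem:islands}(a) and Markov's inequality give $\Prob{X>t}\le1/(en)$. So $T(s)\le t+O(n)$, except with probability at most $1/(en)+O(n^{-3})\le1/n$.

Part (c) is the tail bound of Observation~\ref{obs:tail}, applied to $T(s)$.
\qed

\section{The fastest graphs}\label{sec:fast}

In this section the model is asynchronous. The calls along distinct edges then form independent Poisson processes, with rates $p(uv)$. An average node takes part in calls at rate $2$. We show that this is the only obstacle to fast spreading.

\begin{lemma}[Silent nodes]\label{lem:silent}
For every graph, every source $s$ and every $t\in[0,\log n]$,
\[
\Prob{T(s)>t}\ge\Big(\frac{25\,e^{2t}\log^3n}{n}+e^{1/\log n}\Big)^{-1}.
\]
\end{lemma}

\proof
Node $v$ takes part in calls at rate $r(v)=1+\sum_{u\in N(v)}1/d(u)$. The numbers $r(v)-1$ are positive and add up to $n$. So at least $n/(2\log n)$ nodes have $r(v)\le2+1/\log n$.

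Call an edge \textit{strong} if its rate exceeds $1/\log^2n$. Each of the nodes just found lies on at most $3\log^2n$ strong edges. We can therefore choose greedily among them a set $W$ that avoids $s$, contains no strong edge, and has size at least $n/(9\log^3n)$.

Let $U$ count the nodes of $W$ that take part in no call during $[0,t]$. These nodes are uninformed at time $t$. Node $v\in W$ is counted with probability $\pi_v=e^{-r(v)t}\ge e^{-2t-1}$, so
\[
\lambda:=\Expec U\ge\frac{ne^{-2t}}{25\log^3n}.
\]
Two distinct nodes $u,v\in W$ are both counted with probability $\pi_u\pi_v$ if they are not adjacent. If they are adjacent, the probability is $\pi_u\pi_ve^{p(uv)t}\le\pi_u\pi_ve^{1/\log n}$. Hence $\Expec{U^2}\le\lambda+e^{1/\log n}\lambda^2$. The claim follows from $\Prob{U>0}\ge\lambda^2/\Expec{U^2}$.
\qed

To match this bound we need two properties. The rumor must reach all parts of the graph almost at once, as in a star. The last uninformed nodes must be reached at rate almost $2$, as in a clique.

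\begin{definition}[Cliques with hubs]
Let $L=\lceil\log n\rceil$. The graph $G_n$ has $L$ nodes called \emph{hubs}. Its other nodes are partitioned into cliques whose sizes lie between $L^2$ and $2L^2$. Every hub is adjacent to all nodes of all cliques, and there are no further edges.
\end{definition}

\begin{lemma}[Spreading in $G_n$]\label{lem:fast}
Let $\theta=2-4/L$. For every source $s$ of $G_n$,
\[
\Expec{e^{\theta T(s)}}\le nL^{O(1)}.
\]
\end{lemma}

\proof
We divide the execution into steps. If, given the past, a step ends at rate at least $\rho>\theta$, then it contributes a factor at most $(1-\theta/\rho)^{-1}$ to the exponential moment. If $\rho\ge3$, this factor is at most $e^{6/\rho}$.

Consider first the time needed to fill a clique of size $m$ that contains an informed node. When $j$ of its nodes are informed, another one is informed at rate at least
\[
\rho_j=\frac{2j(m-j)}{m-1+L}.
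\]
For $j=1$ and $j=m-1$ we have $\rho_j\ge2-2/L$, so each of these two steps contributes a factor at most $L$. All other $\rho_j$ are at least $3$, and $\sum_j1/\rho_j=O(\log m)$. Filling the clique therefore contributes a factor $L^{O(1)}$.

Every node of a clique has degree at most $3L^2$. Moreover, the nodes of one clique together call the hubs at rate $mL/(m-1+L)\ge L/2$. We wait for the following events in turn, and skip the first two if $s$ is a hub.
\begin{enumerate}
\item The clique of $s$ is filled. This contributes $L^{O(1)}$.
\item Some hub is informed. This is one step, of rate at least $L/2$.
\item At least $L^3$ clique nodes are informed. Until then, at least $n/2$ uninformed nodes each call an informed hub at rate at least $1/(3L^2)$. So there are at most $L^3$ steps, each of rate at least $n/(6L^2)$.
\item All hubs are informed. An uninformed hub is called by informed nodes at rate at least $L^3/(3L^2)$. So there are at most $L$ steps, each of rate at least $L/3$.
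\end{enumerate}
Stages 2--4 together contribute a factor $O(1)$. Let $\tau$ be the end of stage 4. Then $\Expec{e^{\theta\tau}}\le L^{O(1)}$.

After time $\tau$, a clique $Q$ with no informed node acquires one at rate at least $L/2$, and is then filled as above. So the additional time $\tau_Q$ needed to fill $Q$ satisfies $\Expec{e^{\theta\tau_Q}\mid\text{past at time }\tau}\le L^{O(1)}$. Finally, $e^{\theta T(s)}\le e^{\theta\tau}\sum_Qe^{\theta\tau_Q}$, and there are at most $n$ cliques.
\qed

The two lemmas determine the remaining constants.

\begin{theorem}\label{thm:fast}
As $G$ ranges over the connected $n$-node graphs,
\[
\min_G\avg_{\mathsf a}(G)=\tfrac12\log n+O(\log\log n),\qquad
\min_G\gst_{\mathsf a}(G)=\log n+O(\log\log n).
\]
The graph $G_n$ attains both values, up to the error terms.
\end{theorem}

\proof
With $t=\frac12\log n-2\log\log n$, Lemma~\ref{lem:silent} gives $\Prob{T(s)>t}\ge1-O(1/\log n)$. This proves the first lower bound. With $t=\log n-2\log\log n$, it gives $\Prob{T(s)>t}\ge(25n/\log n+2)^{-1}>1/n$. This proves the second.

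For $G_n$, Lemma~\ref{lem:fast} and Jensen's inequality give $\Expec{T(s)}\le(\log n+O(\log L))/\theta$. The same lemma and Markov's inequality give $\gst_{\mathsf a}(G_n)\le(2\log n+O(\log L))/\theta$. Since $1/\theta=\frac12+O(1/L)$, the upper bounds follow.
\qed

\section{Conclusions}\label{sec:conc}

Theorems~\ref{thm:all} and~\ref{thm:fast} give the best possible constants in all the bounds (\ref{old1})--(\ref{old3}), and so solve Open problem~3 of~\cite{ACMW}. The worst graph depends on the criterion. The path is asymptotically the slowest in expectation. The double star is asymptotically the slowest when the failure probability must be at most $1/n$.

For a single target, Theorem~\ref{thm:one} shows that the path is exactly extremal. For informing all nodes, we have proved this only up to an additive term $O(n/\log n)$. It would be interesting to decide whether $\avg_{\mathsf a}(G)\le n-\frac53$ and $\avg_{\mathsf s}(G)\le\frac43n-2$ hold for every connected graph with $n\ge3$ nodes.

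\appendix

\section{A tail estimate}

By the restart property, spread times are ``new better than used in expectation''. The following consequences of this property are standard in reliability theory (see~\cite{BP}). We include the short proof.

\begin{obs}\label{obs:tail}
In either model, let $\tau=T(u,W)$ and $\mu=\Expec\tau>0$. Then, for $t\ge0$ and $0\le\theta<1/\mu$,
\[
\Prob{\tau>t}\le e^{1-t/\mu},\qquad \Expec{e^{\theta\tau}}\le\frac1{1-\theta\mu},\qquad \Expec{\tau^2}\le2\mu^2 .
\]
\end{obs}

\proof
Let $g(t)=\Expec{(\tau-t)^+}=\int_t^\infty\Prob{\tau>x}\,dx$. Apply the restart property at time $t$, or at time $\lfloor t\rfloor$ in the synchronous model. It gives $g(t)\le\mu\Prob{\tau>t}$, so $g'\le-g/\mu$ almost everywhere. Since $g(0)=\mu$, we get $g(t)\le\mu e^{-t/\mu}$.

The first claim is trivial for $t<\mu$. For $t\ge\mu$ it follows from $\mu\Prob{\tau>t}\le g(t-\mu)$. The other two follow from the identities
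\[
\Expec{e^{\theta\tau}}=1+\theta\mu+\theta^2\int_0^\infty e^{\theta t}g(t)\,dt,\qquad
\Expec{\tau^2}=2\int_0^\infty g(t)\,dt .
\]
\qed

\end{document}
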